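\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title[De Giorgi's problem for L\'evy operators]{One-dimensional symmetry of monotone solutions\\ of the Allen--Cahn equation with a general L\'evy operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider monotone solutions of the Allen--Cahn equation
\[
\left\{\begin{array}{l}
\cL u+W'(u)=0\quad\mbox{in }\R^n,\\
|u|\le1\quad\mbox{and}\quad\partial_nu>0\quad\mbox{in }\R^n,\\
\lim\limits_{x_n\to+\infty}u(x',x_n)=1,
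\end{array}\right.
\]
where $\cL$ is any symmetric L\'evy operator whose heat kernel has a density.

We prove that $u$ is one-dimensional if $n=3$ and the long jumps have a finite first moment, or if $n=2$ and they have a finite moment of order~$2/3$. The jump measure may be singular or atomic. This answers De Giorgi's question in $\R^3$, under the limit condition, for every nondegenerate symmetric stable operator of order larger than one, and for operators that are local in some variables and nonlocal, of order larger than one, in the others.

The proof combines a gradient estimate for entire positive solutions, valid even when the local Harnack inequality fails, with an integration by parts along the level sets of~$u$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the level sets of solutions of
\begin{equation}\label{eq}
\cL u+W'(u)=0\quad\mbox{in }\R^n
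\end{equation}
that satisfy $|u|\le1$,
\begin{equation}\label{mono}
\partial_nu>0\ \mbox{ in }\R^n\qquad\mbox{and}\qquad
\lim_{x_n\to+\infty}u(x',x_n)=1\ \mbox{ for every }x'\in\R^{n-1}.
\end{equation}
No uniformity in $x'$ is required. The operator is
\[
\cL u(x):=-{\rm div}(A\nabla u)(x)+\frac12\int_{\R^n}\big(2u(x)-u(x+z)-u(x-z)\big)\,\nu(dz),
\]
where $A$ is a constant, symmetric, nonnegative definite matrix, possibly zero, and $\nu$ is an even nonnegative Borel measure on $\R^n\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,\nu(dz)<+\infty$. The potential $W\in C^3([-1,1])$ is a double well:
\begin{equation}\label{well}
W>0\ \mbox{ in }(-1,1),\qquad W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0.
\end{equation}
The model case is $W(t)=(1-t^2)^2/4$.

The symbol of $\cL$ is
\[
\Psi(\xi):=A\xi\cdot\xi+\int_{\R^n}\big(1-\cos(\xi\cdot z)\big)\,\nu(dz),
\]
and its heat kernel is the probability measure $\cH_t$ with Fourier transform $e^{-t\Psi}$. Throughout, we assume that
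\begin{equation}\label{ac}
\cH_t\mbox{ is absolutely continuous for every }t>0.
\end{equation}
This holds, for instance, if $\Psi(\xi)/\log|\xi|\to+\infty$ as $|\xi|\to+\infty$, since then $e^{-t\Psi}$ is integrable.

For $\cL=-\Delta$, De Giorgi~\cite{DG} asked whether monotone solutions are one-dimensional, at least for $n\le8$. Ghoussoub and Gui~\cite{GG} proved this for $n=2$, and Ambrosio and Cabr\'e~\cite{AC} for $n=3$; see also~\cite{BCN,AAC}. Savin~\cite{Sa09} treated $n\le8$ for solutions with limits $\pm1$, and del Pino, Kowalczyk and Wei~\cite{PKW} found counterexamples for $n\ge9$.

For $\cL=(-\Delta)^s$, the planar case is contained in~\cite{CSM,SV,CSi}. Dimension three is due to Cabr\'e and Cinti~\cite{CC1,CC2} for $s\ge1/2$, and to Dipierro, Farina and Valdinoci~\cite{DFV} for $s<1/2$. For higher dimensions, see~\cite{Sa18,FS}. Cabr\'e and Serra~\cite{CSe} considered sums of fractional Laplacians, in dimension three when all the orders are at least one. These works rely on an extension problem. Without such a tool, Hamel, Ros-Oton, Sire and Valdinoci~\cite{HRSV} treated compactly supported kernels in the plane, and Dipierro, Serra and Valdinoci~\cite{DSV} treated asymptotically flat solutions for a class of positive anisotropic kernels. If the limits $\pm1$ are attained uniformly in $x'$, the sliding method applies in every dimension, see~\cite{FV,BDVV}.

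In these results, the jumps are spread over open sets of directions. Many natural operators do not have this property. Examples are
\begin{equation}\label{examples}
\sum_{i=1}^3(-\partial_i^2)^{s_i},\qquad
-\partial_1^2+(-\partial_2^2-\partial_3^2)^{s},\qquad
-\partial_1^2-\partial_2^2+(-\partial_3^2)^s,
\end{equation}
which describe particles whose coordinates follow independent diffusions of different types. To our knowledge, De Giorgi's question has remained open for each of them.
\medskip

We answer it for a class of operators defined only by a moment condition. The argument has three parts:
\begin{itemize}
\item We bound the logarithmic gradient of entire positive solutions of linear equations (Theorem~\ref{th:grad}).
\item We rewrite~\eqref{eq} as a convolution equation, and deduce an energy estimate (Theorem~\ref{th:energy}).
\item We prove that the slope of the level sets is constant, by showing that a jump $z$ produces an error of order $|z|^{n/3}$ where the usual argument gives $|z|^2$ (Lemma~\ref{lem:key}).
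\end{itemize}

Our main result is the following.

\begin{Theorem}[One-dimensional symmetry]\label{th:main}
Let $n\in\{2,3\}$. Assume~\eqref{well}, \eqref{ac} and
\begin{equation}\label{moment}
\int_{\{|z|>1\}}|z|^{n/3}\,\nu(dz)<+\infty.
\end{equation}
Let $u\in C^2(\R^n,[-1,1])$ be a solution of~\eqref{eq} satisfying~\eqref{mono}.

Then, $u(x)=u_0(e\cdot x)$ for some unit vector $e$ and some $u_0:\R\to\R$.
\end{Theorem}

For $n=3$, condition~\eqref{moment} has a physical meaning. A flat transition from $-1$ to $1$ with normal $e$ spends an energy comparable to $|z\cdot e|$, per unit area, on a jump $z$ with $|z\cdot e|$ large. Thus~\eqref{moment} says that the surface tension is finite in every direction.

\begin{Corollary}[Stable and mixed order operators]\label{cor}
Let $n\in\{2,3\}$. Theorem~\ref{th:main} applies when:
\begin{itemize}
\item[(a)] $\Psi(\xi)=\int_{S^{n-1}}|\xi\cdot e|^{2s}\,\lambda(de)$, where $s\in(n/6,1)$ and $\lambda$ is any finite nonnegative measure not supported in a hyperplane;
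\item[(b)] $\cL=\sum_{i=1}^m(-\Delta_{E_i})^{s_i}$, where $s_i\in(n/6,1]$ and $\Delta_{E_i}$ is the Laplacian along a subspace $E_i$, with $E_1+\dots+E_m=\R^n$;
\item[(c)] $A$ is positive definite and $\nu$ is any jump measure satisfying~\eqref{moment}.
\end{itemize}
In particular, it applies to the operators in~\eqref{examples} if $s,s_i>1/2$.
\end{Corollary}

Indeed, in all these cases $\Psi$ grows at least like a positive power, and~\eqref{moment} is immediate.
\medskip

Let us explain where the difficulty lies. In the method of~\cite{BCN,GG,AC}, adapted to nonlocal operators in~\cite{HRSV}, one shows that $\partial_iu/\partial_nu$ is constant by testing its equation with a cut-off $\eta$ at scale $R$. This requires a bound, uniform or logarithmic in $R$, on
\[
\iint|\nabla u(x)|\,|\nabla u(x+z)|\,\big(\eta(x+z)-\eta(x)\big)^2\,\nu(dz)\,dx.
\]
Take the first operator in~\eqref{examples}, with $s_i=s<1$, and a solution depending only on $x_3$. The jumps in the direction $x_1$ never leave the interface, and contribute a term of order $R^{2-2s}$. So the required bound is false even for one-dimensional solutions.

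We get around this by observing that the flux carried by a jump $z$ is a Jacobian of the pair $u$, $u(\cdot+z)$. It can therefore be integrated by parts along the level sets of $u$, which replaces a gradient by a bounded function. In a local setting, an integration by parts was used for a similar purpose by Bousquet and Brasco~\cite{BB}, to remove the singular coefficients of the orthotropic $p$-Laplacian. As in Bernstein's theorem on minimal graphs and in~\cite{Fa}, we work with the angle of the gradient.

A second difficulty is that the local Harnack inequality can fail for singular jump measures, see~\cite{BS,BC}. For bounded entire solutions, however, we have the following substitute.

\begin{Theorem}[Gradient estimate]\label{th:grad}
Let $n\ge1$ and assume~\eqref{ac}. Let $V\in W^{1,\infty}(\R^n)$, and let $w\in C^1(\R^n)\cap W^{1,\infty}(\R^n)$ be a positive distributional solution of $\cL w=Vw$ in $\R^n$.

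Then, $|\nabla w|\le Cw$ in $\R^n$, where $C$ depends only on $\cL$ and $\|V\|_{W^{1,\infty}(\R^n)}$.
\end{Theorem}

Together with the sliding argument of Ambrosio and Cabr\'e~\cite{AC}, this gives:

\begin{Theorem}[Energy estimate]\label{th:energy}
Let $n\ge1$ and $\gamma\in(0,1]$. Assume~\eqref{well}, \eqref{ac} and $\int_{\{|z|>1\}}|z|^\gamma\,\nu(dz)<+\infty$. Let $u\in C^2(\R^n,[-1,1])$ be a solution of~\eqref{eq} satisfying~\eqref{mono}.

Then, there exists $C>0$ such that, for all $y\in\R^n$ and $R\ge1$,
\[
\int_{B_R(y)}\big(|\nabla u|^2+W(u)\big)\,dx\le CR^{n-\gamma}.
\]
\end{Theorem}

The exponent in~\eqref{moment} comes from the requirement $n-\gamma\le2\gamma$. We do not know whether it is optimal, and we do not treat heavier tails. Nor do we remove the limit condition in~\eqref{mono}, which enters only through Theorem~\ref{th:energy}.
\medskip

Section~\ref{sec:grad} contains the proof of Theorem~\ref{th:grad} and its consequences for~\eqref{eq}. Theorem~\ref{th:energy} is proved in Section~\ref{sec:energy}, and Theorem~\ref{th:main} in Section~\ref{sec:sym}. The facts that we need about the heat and Bessel kernels are checked in Appendix~\ref{app}.

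\section{Gradient estimates for entire solutions}\label{sec:grad}

Here we prove Theorem~\ref{th:grad}. We first introduce the kernels that turn our equations into integral equations.

\subsection{The Bessel kernels}
We write $w^z(x):=w(x+z)$. For $w,g\in L^\infty(\R^n)$, we say that $\cL w=g$ in the sense of distributions if $\int w\,\cL\phi=\int g\phi$ for all $\phi\in C_c^\infty(\R^n)$. By Fubini's Theorem, a bounded $C^2$ solution is also a distributional one.

Let $\nu_1$ be the restriction of $\nu$ to $\{|z|>1\}$ and let $N:=\nu_1(\R^n)$. Let $\cL^0$ be the operator obtained by replacing $\nu$ with $\nu-\nu_1$, and let $\cH^0_t$ be its heat kernel. Then
\begin{equation}\label{split}
\cL w=\cL^0w+Nw-\nu_1*w.
\end{equation}
As is done in~\cite{FQT} for $(-\Delta)^s$ and in~\cite{DSVZ} for $-\Delta+(-\Delta)^s$, we define Bessel kernels by integrating the heat kernels in time:
\[
\cK_c:=\int_0^{+\infty}e^{-ct}\,\cH_t\,dt,\qquad
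\cK^0_c:=\int_0^{+\infty}e^{-ct}\,\cH^0_t\,dt,\qquad c>0.
\]
In our generality they need not be radial, monotone or smooth away from the origin. The following properties will suffice. We denote by $k^{*j}$ the convolution of $j$ copies of~$k$.

\begin{Theorem}[Properties of the Bessel kernels]\label{th:K}
Assume~\eqref{ac} and let $c>0$.

Then,
\begin{itemize}
\item[(a)] $\cK_c$ and $\cK_c^0$ are even nonnegative functions with integral $1/c$.
\item[(b)] If $w,g\in L^\infty(\R^n)$ and $\cL w+cw=g$ in the sense of distributions, then $w=\cK_c*g$. The same holds with $\cL^0$ and $\cK^0_c$.
\item[(c)] For every $\alpha>0$, we have $\int e^{\alpha|x|}\cK^0_c(x)\,dx<+\infty$ if $c$ is large enough.
\item[(d)] If $\gamma\in(0,1]$ and $\int|z|^\gamma\,\nu_1(dz)<+\infty$, then $\int|x|^\gamma\cK_c(x)\,dx<+\infty$.
\item[(e)] Let $K$ be either $\cK_c$ or $\cK_c^0$. There exists $\rho\ge1$ such that $k:=\min\{K,1\}\chi_{B_\rho}$ has the following property: for every $r>0$ there is $j\ge2$ with $\inf_{B_r}k^{*j}>0$.
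\end{itemize}
\end{Theorem}

\subsection{The linear equation}
The idea is to compare $w+|\nabla w|$ with the local average of $w$. A large value of their ratio at one point would force a much larger value elsewhere, and the boundedness of $w$ and $\nabla w$ rules out an infinite chain of such points.

\begin{proof}[Proof of Theorem~\ref{th:grad}]
Let $\Lambda:=\|V\|_{L^\infty}+\|\nabla V\|_{L^\infty}$ and $c_0:=N+\Lambda+1$. By~\eqref{split} and Theorem~\ref{th:K}(b), for every $c\ge c_0$,
\begin{equation}\label{rep}
w=\cK^0_c*g_c,\qquad\mbox{where }\ g_c:=(c-N+V)w+\nu_1*w.
\end{equation}
This holds at every point, since both sides are continuous. We set
\[
g:=g_{c_0}\qquad\mbox{and}\qquad \bar w(x):=\int_{B_1(x)}w(y)\,dy,
\]
and note that $g\ge w+\nu_1*w$.
\smallskip

Step 1. We estimate the averages. From~\eqref{rep} and $g\ge w$ we get, by induction, that $w\ge(\cK^0_{c_0})^{*j}*g$ for all $j\ge1$. By Theorem~\ref{th:K}(e), for every $r>0$ there is $C_r$ such that
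\begin{equation}\label{av0}
\int_{B_r(x)}g\le C_r\,w(x)\qquad\mbox{for all }x\in\R^n.
\end{equation}
In particular, $\bar w\le C_1w$. We now use~\eqref{av0} with radius $r+1$ at the points of $B_1(x)$, and integrate over these points. This gives
\begin{equation}\label{av1}
\int_{B_r(x)}g\le C'_r\,\bar w(x).
\end{equation}
Let $C_*:=C'_2+2$. By~\eqref{av1}, we have $\nu_1*\bar w\le C_*\bar w$, and also $\bar w(x+y)\le C_*\bar w(x)$ for $|y|\le1$. Iterating the latter inequality and setting $\alpha:=\log C_*$, we obtain
\begin{equation}\label{av2}
\nu_1*\bar w\le C_*\bar w\qquad\mbox{and}\qquad
\bar w(x+y)\le C_*e^{\alpha|y|}\,\bar w(x)\quad\mbox{for all }x,y\in\R^n.
\end{equation}

Step 2. We pass to a pointwise bound. By Theorem~\ref{th:K}(c), we can fix $c\ge c_0$ such that $e^{\alpha|\cdot|}\cK^0_c$ is integrable. Let $\beta:=c+\Lambda$ and $\Phi:=w+|\nabla w|$. The function $g_c$ is Lipschitz, and almost everywhere
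\[
0<g_c\le(1+c-c_0)g\qquad\mbox{and}\qquad g_c+|\nabla g_c|\le\beta\Phi+\nu_1*\Phi.
\]
We choose $\varepsilon>0$ with $(\beta+C_*)C_*\varepsilon\le1/2$ and $(\beta+N)\varepsilon\le1/2$. By density, we can write
\[
\cK^0_c=K'+K'',\qquad K'\in C_c^\infty(\R^n),\qquad\int e^{\alpha|y|}|K''(y)|\,dy\le\varepsilon.
\]
We insert this in~\eqref{rep} and differentiate, letting the derivative fall on $K'$ in the first term and on $g_c$ in the second. Using~\eqref{av1} for the first term, we find
\[
\Phi\le C\bar w+T\Phi,\qquad\mbox{where }\ Th:=|K''|*(\beta h+\nu_1*h).
\]
The operator $T$ is linear and order preserving. By~\eqref{av2} and the choice of $\varepsilon$, we have $T\bar w\le\bar w/2$ and $T1\le1/2$. Hence, for every $j\ge1$,
\[
\Phi\le C\sum_{i=0}^{j-1}T^i\bar w+T^j\Phi\le2C\bar w+2^{-j}\|\Phi\|_{L^\infty}.
\]
Letting $j\to+\infty$, we conclude that $\Phi\le2C\bar w\le2CC_1w$.
\end{proof}

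\subsection{The Allen--Cahn equation}
We now apply Theorem~\ref{th:grad} to~\eqref{eq}. The first inequality in~\eqref{modica} below is a version, without the sharp constant, of Modica's estimate~\cite{Mo}.

\begin{Lemma}\label{lem:reg}
Assume~\eqref{well} and~\eqref{ac}. Let $u\in C^2(\R^n,[-1,1])$ solve~\eqref{eq}, with $\partial_nu>0$.

Then, $|u|<1$, the functions $\nabla u$ and $D^2u$ are bounded, and
\begin{equation}\label{modica}
|\nabla u|\le C(1-u^2)\qquad\mbox{and}\qquad|\nabla\partial_nu|\le C\,\partial_nu\qquad\mbox{in }\R^n.
\end{equation}
\end{Lemma}

\begin{proof}
Strict monotonicity gives $|u|<1$. By Theorem~\ref{th:K}(b), $u=\cK_1*(u-W'(u))$. Let $\Lambda:=1+\max|W''|$ and write $\cK_1=K'+K''$, with $K'\in C_c^\infty(\R^n)$ and $\|K''\|_{L^1}\le1/(2\Lambda)$. For every $z\in\R^n$,
\[
\|u^z-u\|_{L^\infty}\le C|z|+\tfrac12\|u^z-u\|_{L^\infty},
\]
so $\nabla u$ is bounded. Consequently, $\nabla u=\cK_1*\big((1-W''(u))\nabla u\big)$ and $W''(u)$ is Lipschitz. The same decomposition now gives
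\[
\|\nabla u^z-\nabla u\|_{L^\infty}\le C|z|+\tfrac12\|\nabla u^z-\nabla u\|_{L^\infty},
\]
so $D^2u$ is bounded.

The positive functions $1-u$, $1+u$ and $\partial_nu$ solve $\cL w=Vw$ in the sense of distributions, with $V$ respectively equal to
\[
-\int_0^1W''\big(1-t(1-u)\big)\,dt,\qquad-\int_0^1W''\big(-1+t(1+u)\big)\,dt,\qquad-W''(u).
\]
These potentials are bounded and Lipschitz. Thus~\eqref{modica} follows from Theorem~\ref{th:grad}, since $1-|u|\le1-u^2$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

In this section, we work under the assumptions of Theorem~\ref{th:energy}. From now on, $C$ denotes positive constants that may depend on $n$, $\gamma$, $\cL$, $W$ and $u$, but not on the points $x,y$, the jump $z$ or the radius $R$.

\subsection{Reduction to a convolution equation}
Let $d(t):=1-t^2$. By~\eqref{well}, $W$ is comparable to $d^2$ and $|W'|\le Cd$. We can therefore fix $c>0$ so large that
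\[
|W''|\le c/2\qquad\mbox{and}\qquad(W')^2\le cW\qquad\mbox{in }[-1,1].
\]
Then $G(t):=t-W'(t)/c$ is a $C^2$ diffeomorphism of $[-1,1]$ with $1/2\le G'\le3/2$. We set
\[
v:=G(u)\qquad\mbox{and}\qquad J:=c\,\cK_c.
\]
By Theorem~\ref{th:K}, $J$ is an even probability density and
\begin{equation}\label{Jmom}
\int_{\R^n}|z|^\gamma J(z)\,dz<+\infty.
\end{equation}
Since $\cL u+cu=cv$, we also have
\begin{equation}\label{conv}
u=J*v.
\end{equation}
The function $v$ is of class $C^2$, takes values in $(-1,1)$ and satisfies~\eqref{mono}. Moreover, $d(v)$ is comparable to $d(u)$, and Lemma~\ref{lem:reg} gives
\begin{equation}\label{vgrad}
|\nabla v|\le Cd(v)\qquad\mbox{and}\qquad|\nabla\partial_nv|\le C\,\partial_nv.
\end{equation}

We define a new potential $U$ on $[-1,1]$ by
\[
U(G(t)):=\frac{W(t)}c-\frac{W'(t)^2}{2c^2}.
\]
Then $U(1)=0$, $U(G(t))\ge W(t)/(2c)$ and $U'(G(t))=W'(t)/c=t-G(t)$. Hence~\eqref{conv} becomes
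\begin{equation}\label{conv2}
U'(v)=\int_{\R^n}(v^z-v)\,J(z)\,dz.
\end{equation}

\subsection{The sliding argument}
We fix $\eta_0\in C_c^\infty(B_2)$ with $0\le\eta_0\le1$ and $\eta_0=1$ in $B_1$. For $y\in\R^n$ and $R\ge1$, we let
\[
\eta(x):=\eta_0\Big(\frac{x-y}R\Big).
\]
Since $\min\{1,t\}\le t^\gamma$ for $t\ge0$,
\begin{equation}\label{cut}
|\eta^z-\eta|+R\,|\nabla(\eta^z-\eta)|\le C\,\frac{|z|^\gamma}{R^\gamma}\,\chi_{B_{2R}(y)\cup B_{2R}(y-z)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:energy}]
Let $v_t(x):=v(x+te_n)$ and $\dot v_t:=\partial_nv_t>0$, and consider
\[
\mathcal E(t):=\int_{\R^n}\eta\,\Big(\frac14\int_{\R^n}(v_t^z-v_t)^2J(z)\,dz+U(v_t)\Big)\,dx.
\]
By~\eqref{mono} and dominated convergence, $\mathcal E(t)\to0$ as $t\to+\infty$. Using~\eqref{conv2}, and then the change of variables $(x,z)\mapsto(x+z,-z)$ in the term containing $\dot v_t^z$, we get
\begin{align*}
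\mathcal E'(t)&=\frac12\iint\eta\,(v_t^z-v_t)(\dot v_t^z+\dot v_t)\,J(z)\,dx\,dz\\
&=-\frac12\iint(\eta^z-\eta)(v_t^z-v_t)\,\dot v_t\,J(z)\,dx\,dz.
\end{align*}
We have $|v_t^z-v_t|\le2$ and $\int_0^{+\infty}\dot v_t\,dt\le2$. Therefore, by~\eqref{cut} and~\eqref{Jmom},
\[
\frac1{2c}\int_{B_R(y)}W(u)\,dx\le\mathcal E(0)\le2\iint|\eta^z-\eta|\,J(z)\,dx\,dz\le CR^{n-\gamma}.
\]
Finally, $|\nabla u|^2\le CW(u)$ by~\eqref{modica}.
\end{proof}

\section{One-dimensional symmetry}\label{sec:sym}

We now turn to Theorem~\ref{th:main}, keeping the notation of Section~\ref{sec:energy}. Let $n\in\{2,3\}$ and $\gamma:=n/3\le1$. Since $n-\gamma=2\gamma$, Theorem~\ref{th:energy} gives
\begin{equation}\label{growth}
\int_{B_R(y)}d(v)^2\,dx\le CR^{2\gamma}\qquad\mbox{for all }y\in\R^n\mbox{ and }R\ge1.
\end{equation}

\subsection{An identity for the angle of the gradient}
We fix $i\in\{1,\dots,n-1\}$ and set
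\[
\varphi:=\partial_nv>0,\qquad\psi:=\partial_iv,\qquad\sigma:=\frac\psi\varphi,\qquad\theta:=\arctan\sigma.
\]
Our aim is to show that $\theta$ is constant. The flux carried by the jump $z$ is the bounded function
\[
\omega_z:=\varphi\,\psi^z-\psi\,\varphi^z=\varphi\,\varphi^z(\sigma^z-\sigma).
\]
It has the sign of $\theta^z-\theta$, so
\[
\mu(dx\,dz):=\omega_z(x)\,\big(\theta^z(x)-\theta(x)\big)\,J(z)\,dx\,dz
\]
is a nonnegative measure on $\R^n\times\R^n$.

Differentiating~\eqref{conv}, we find that $\nabla v=G'(u)\,J*\nabla v$. Hence
\begin{equation}\label{flux}
\int_{\R^n}\omega_z(x)\,J(z)\,dz=0\qquad\mbox{for all }x\in\R^n.
\end{equation}

When we test~\eqref{flux} with $\eta\theta$, we may evaluate $\theta$ at either end of each jump in the error term. We favour the end where $v$ is farther from the wells, by means of the weight
\[
S(a,b):=\frac{d(a)^2}{d(a)^2+d(b)^2},\qquad a,b\in(-1,1).
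\]
Note that $S(a,b)+S(b,a)=1$.

\begin{Lemma}\label{lem:id}
Let $y\in\R^n$, $R\ge1$ and
\[
E(z):=\int_{\R^n}\theta\,(\eta^z-\eta)\,S(v,v^z)\,\omega_z\,dx.
\]

Then,
\[
\mu\big(\{(x,z)\ :\ x\in B_R(y),\ x+z\in B_R(y)\}\big)\le2\int_{\R^n}|E(z)|\,J(z)\,dz.
\]
\end{Lemma}

\begin{proof}
The change of variables $(x,z)\mapsto(x+z,-z)$ preserves $J(z)\,dx\,dz$ and changes the sign of $\omega_z(x)$. Thus, multiplying~\eqref{flux} by $\eta\theta$ and integrating,
\[
\iint\omega_z\,(\eta^z\theta^z-\eta\theta)\,J(z)\,dx\,dz=0.
\]
All the integrals here and below converge absolutely, because $J$ is integrable and $\eta$ has compact support. With $S=S(v,v^z)$, we have
\[
\eta^z\theta^z-\eta\theta=(\theta^z-\theta)\big(S\eta^z+(1-S)\eta\big)+(\eta^z-\eta)\big(S\theta+(1-S)\theta^z\big).
\]
Since $1-S=S(v^z,v)$, the same change of variables shows that the terms with $S\theta$ and $(1-S)\theta^z$ give equal contributions. Therefore
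\[
\iint\big(S\eta^z+(1-S)\eta\big)\,d\mu=-2\int_{\R^n}E(z)\,J(z)\,dz.
\]
The integrand on the left is nonnegative, and equals $1$ when $x$ and $x+z$ lie in $B_R(y)$.
\end{proof}

\subsection{Derivatives along the level sets}
We consider the $C^1$ vector field
\[
X:=\varphi\,e_i-\psi\,e_n,
\]
which satisfies
\begin{equation}\label{X}
{\rm div}\,X=0,\qquad X\cdot\nabla v=0\qquad\mbox{and}\qquad X\cdot\nabla v^z=\omega_z.
\end{equation}
In this part we show that $\mu$ controls $X\cdot\nabla\theta$ in a weak sense. Setting $\ell:=\frac12\log(1+\sigma^2)$, we have $\nabla\ell=\sigma\nabla\theta$, and so
\begin{equation}\label{Xtheta}
X\cdot\nabla\theta=\varphi\,(\partial_i\theta-\partial_n\ell).
\end{equation}
Let $\rho$ and $k$ be given by Theorem~\ref{th:K}(e) for $K=\cK_c$. We fix $j\ge2$ such that $\inf_{B_2}k^{*j}>0$, and set $r_0:=1+j\rho$.

\begin{Lemma}\label{lem:poinc}
Let $h$ be either $\theta$ or $\ell$, and let $h_y$ be its average over $B_1(y)$.

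Then, for every $y\in\R^n$,
\[
\varphi(y)^2\int_{B_1(y)}|h-h_y|^2\,dx\le C\,\mu\big(B_{r_0}(y)\times B_\rho\big).
\]
\end{Lemma}

\begin{proof}
By the choice of $j$,
\[
\int_{B_1(y)}|h-h_y|^2\,dx\le C\int_{B_1(y)}\int_{\R^n}|h^z-h|^2\,k^{*j}(z)\,dz\,dx.
\]
We write $z=z_1+\dots+z_j$ with each $z_m\in B_\rho$, and split $h^z-h$ into $j$ increments. All the intermediate points lie in $B_{r_0}(y)$. Since $k\le CJ\chi_{B_\rho}$, we obtain
\begin{equation}\label{chain}
\int_{B_1(y)}|h-h_y|^2\,dx\le C\int_{B_{r_0}(y)}\int_{B_\rho}|h^z-h|^2\,J(z)\,dz\,dx.
\end{equation}
The derivatives of $\arctan t$ and of $\frac12\log(1+t^2)$ are bounded in absolute value by $(1+t^2)^{-1/2}$. Hence, by the Cauchy--Schwarz inequality,
\[
|h^z-h|^2\le\Big(\int_\sigma^{\sigma^z}\frac{dt}{\sqrt{1+t^2}}\Big)^2\le(\sigma^z-\sigma)(\theta^z-\theta).
\]
Moreover, $\log\varphi$ is Lipschitz by~\eqref{vgrad}. So $\varphi(y)^2\le C\varphi(x)\varphi^z(x)$ for $x\in B_{r_0}(y)$ and $z\in B_\rho$. We conclude by multiplying~\eqref{chain} by $\varphi(y)^2$.
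\end{proof}

\begin{Lemma}\label{lem:dual}
Let $\Theta\in C^1_c(\R^n)$, and let $\Omega$ be the set of points at distance less than $1+r_0$ from the support of $\Theta$.

Then,
\[
\Big|\int_{\R^n}\Theta\,X\cdot\nabla\theta\,dx\Big|\le C\,\|\Theta\|_{H^1(\R^n)}\,\mu(\Omega\times B_\rho)^{1/2}.
\]
\end{Lemma}

\begin{proof}
By~\eqref{Xtheta}, it suffices to estimate $\int\Theta\,\varphi\,\partial_mh$, with $h\in\{\theta,\ell\}$ and $m\in\{i,n\}$. As $n\le3$, the balls $B_1(q)$ with $q\in\mathbb Z^n$ cover $\R^n$. Let $\{\zeta_q\}$ be a subordinate partition of unity, made of translates of one smooth function. By~\eqref{vgrad},
\[
|\nabla(\zeta_q\Theta\varphi)|\le C\varphi(q)\big(|\Theta|+|\nabla\Theta|\big)\qquad\mbox{in }B_1(q).
\]
Integrating by parts and using Lemma~\ref{lem:poinc}, we get
\begin{align*}
\Big|\int\zeta_q\Theta\varphi\,\partial_mh\,dx\Big|&=\Big|\int\partial_m(\zeta_q\Theta\varphi)\,(h-h_q)\,dx\Big|\\
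&\le C\,\|\Theta\|_{H^1(B_1(q))}\,\mu\big(B_{r_0}(q)\times B_\rho\big)^{1/2}.
\end{align*}
We sum over those $q$ for which $B_1(q)$ meets the support of $\Theta$. The corresponding balls $B_{r_0}(q)$ lie in $\Omega$ and have bounded overlap, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The error produced by one jump}
Let
\[
D(R):=\sup_{y\in\R^n}\mu\big(B_R(y)\times B_\rho\big).
\]
This quantity is finite, because $\omega_z$ and $\theta$ are bounded. By a covering argument,
\begin{equation}\label{doubling}
D(2R)\le CD(R).
\end{equation}
The next estimate is the main point of the proof.

\begin{Lemma}\label{lem:key}
For all $y,z\in\R^n$ and $R\ge r_0$,
\[
|E(z)|\le C\,|z|^\gamma\big(1+D(R)^{1/2}\big).
\]
\end{Lemma}

\begin{proof}
We define
\[
\Sigma(a,b):=\int_0^bS(a,t)\,dt\qquad\mbox{and}\qquad\Sigma_z:=\Sigma(v,v^z).
\]
The function $\Sigma$ is smooth in $(-1,1)^2$, so $\Sigma_z\in C^1(\R^n)$.
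\smallskip

Step 1. We claim that, uniformly in $z$,
\begin{equation}\label{Sigma}
|\Sigma_z|+|\nabla\Sigma_z|\le Cd(v).
\end{equation}
Indeed, since $d(t)\ge1-|t|$, for all $a,b\in(-1,1)$ we have
\[
\Big|\int_0^b\frac{d(a)}{d(a)^2+d(t)^2}\,dt\Big|\le\int_0^{+\infty}\frac{d(a)}{d(a)^2+\tau^2}\,d\tau=\frac\pi2.
\]
Also, $|\partial_aS(a,t)|\le4d(a)/(d(a)^2+d(t)^2)$. It follows that
\[
|\Sigma(a,b)|\le\frac\pi2\,d(a),\qquad|\partial_a\Sigma(a,b)|\le2\pi,\qquad
d(b)\,|\partial_b\Sigma(a,b)|=d(b)S(a,b)\le\frac{d(a)}2.
\]
We obtain~\eqref{Sigma} from these bounds and from $|\nabla v|\le Cd(v)$, used at $x$ and at $x+z$.
\smallskip

Step 2. By~\eqref{X}, we have $S(v,v^z)\,\omega_z=X\cdot\nabla\Sigma_z$. Since $X$ is divergence free, an integration by parts gives
\begin{equation}\label{parts}
E(z)=-\int_{\R^n}\theta\,\Sigma_z\,X\cdot\nabla(\eta^z-\eta)\,dx-\int_{\R^n}\Theta\,X\cdot\nabla\theta\,dx,
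\end{equation}
where $\Theta:=\Sigma_z(\eta^z-\eta)$.

We have $|X|\le|\nabla v|\le Cd(v)$. Thus, by~\eqref{cut}, \eqref{Sigma} and~\eqref{growth}, the first integral in~\eqref{parts} is bounded in absolute value by
\[
\frac{C|z|^\gamma}{R^{1+\gamma}}\int_{B_{2R}(y)\cup B_{2R}(y-z)}d(v)^2\,dx\le C|z|^\gamma R^{\gamma-1}\le C|z|^\gamma.
\]
The same three estimates yield
\[
\|\Theta\|_{H^1(\R^n)}\le\frac{C|z|^\gamma}{R^\gamma}\Big(\int_{B_{2R}(y)\cup B_{2R}(y-z)}d(v)^2\,dx\Big)^{1/2}\le C|z|^\gamma.
\]
Since $R\ge r_0\ge1$, the set $\Omega$ in Lemma~\ref{lem:dual} is contained in $B_{4R}(y)\cup B_{4R}(y-z)$. By that lemma and~\eqref{doubling}, the second integral in~\eqref{parts} is at most $C|z|^\gamma D(R)^{1/2}$ in absolute value.
\end{proof}

\subsection{Conclusion}
We first show that $\mu$ is finite, and then that it vanishes.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Step 1. By Lemmata~\ref{lem:id} and~\ref{lem:key} and by~\eqref{Jmom}, for all $y\in\R^n$ and $R\ge r_0$,
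\begin{equation}\label{step1}
\mu\big(\{(x,z)\ :\ x\in B_R(y),\ x+z\in B_R(y)\}\big)\le C\big(1+D(R)^{1/2}\big).
\end{equation}
Since $r_0\ge2\rho$, the set on the left contains $B_{R/2}(y)\times B_\rho$. We take the supremum over $y$ and use~\eqref{doubling}, obtaining
\[
D(R)\le CD(R/2)\le C\big(1+D(R)^{1/2}\big).
\]
As $D(R)$ is finite, this gives $D(R)\le C$ for all $R\ge r_0$. Letting $R\to+\infty$ in~\eqref{step1}, we see that
\begin{equation}\label{finite}
\mu(\R^n\times\R^n)<+\infty.
\end{equation}

Step 2. We take $y:=0$, $M\ge r_0$ and $R\ge2M$, and treat long and short jumps separately. For long jumps, Lemma~\ref{lem:key} and Step~1 give
\begin{equation}\label{long}
\int_{\{|z|>M\}}|E(z)|\,J(z)\,dz\le C\int_{\{|z|>M\}}|z|^\gamma J(z)\,dz,
\end{equation}
with $C$ independent of $M$ and $R$.

For short jumps, let $m:=(\varphi^2+\psi^2)^{1/2}\le Cd(v)$. Then $\omega_z=m\,m^z\sin(\theta^z-\theta)$. Since $\sin^2t\le t\sin t$ for $|t|\le\pi$,
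\[
\omega_z^2\le m\,m^z\,\omega_z\,(\theta^z-\theta).
\]
If $|z|\le M$, then $|\eta^z-\eta|\le CM/R$, and $\eta^z-\eta$ vanishes outside $\{R/2\le|x|\le3R\}$. By the Cauchy--Schwarz inequality and~\eqref{growth},
\begin{equation}\label{short}
\begin{split}
\int_{\{|z|\le M\}}|E(z)|\,J(z)\,dz
&\le\frac{CM}R\Big(\int_{B_{4R}}m^2\,dx\Big)^{1/2}\mu\big(\{|x|\ge R/2\}\times\R^n\big)^{1/2}\\
&\le CM\,\mu\big(\{|x|\ge R/2\}\times\R^n\big)^{1/2}.
\end{split}
\end{equation}
By~\eqref{finite}, the last quantity tends to zero as $R\to+\infty$.

We insert~\eqref{long} and~\eqref{short} in Lemma~\ref{lem:id} and let $R\to+\infty$. This yields
\[
\mu(\R^n\times\R^n)\le C\int_{\{|z|>M\}}|z|^\gamma J(z)\,dz.
\]
Letting $M\to+\infty$ and recalling~\eqref{Jmom}, we obtain $\mu=0$.
\smallskip

Step 3. By Lemma~\ref{lem:poinc}, $\theta$ is constant in every unit ball, and hence in $\R^n$. Since $i$ was arbitrary and $\nabla v=G'(u)\nabla u$, there are constants $a_1,\dots,a_{n-1}$ such that $\partial_iu=a_i\,\partial_nu$ for all $i<n$. Therefore $u$ depends only on $a_1x_1+\dots+a_{n-1}x_{n-1}+x_n$.
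\end{proof}

\appendix

\section{Properties of the heat and Bessel kernels}\label{app}

This appendix contains the proof of Theorem~\ref{th:K}. The facts involved are standard, and we include them to make clear that no regularity of $\nu$ is needed.

\subsection{The heat kernels}
By the L\'evy--Khintchine Theorem~\cite[Theorem~8.1]{Sato}, $\cH_t$ and $\cH_t^0$ are even probability measures. Comparing Fourier transforms, we see that
\begin{equation}\label{poisson}
\cH_t=\cH_t^0*\mathcal P_t,\qquad\mbox{where }\ \mathcal P_t:=e^{-Nt}\sum_{j=0}^{+\infty}\frac{t^j}{j!}\,\nu_1^{*j}
\end{equation}
and $\nu_1^{*0}$ is the Dirac mass at the origin. In particular, $\cH^0_t\le e^{Nt}\cH_t$, so $\cH_t^0$ is absolutely continuous as well.

Since the jumps of $\cL^0$ are bounded, \cite[Theorem~25.17]{Sato} gives, for every $\xi\in\R^n$,
\begin{equation}\label{expmom}
\int_{\R^n}e^{\xi\cdot x}\,\cH^0_t(dx)=\exp\Big(tA\xi\cdot\xi+t\int_{\{|z|\le1\}}\big(\cosh(\xi\cdot z)-1\big)\,\nu(dz)\Big).
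\end{equation}
Differentiating twice at $\xi=0$, we also find that $\int|x|^2\,\cH_t^0(dx)\le Ct$.

\subsection{Proof of Theorem~\ref{th:K}}
Claim~(a) follows by integrating in $t$ the corresponding properties of $\cH_t$ and $\cH^0_t$.

To prove~(b), we note that $\|\cL\phi\|_{L^1}\le C\|\phi\|_{W^{2,1}}$. Hence, by density,
\[
\int_{\R^n}w\,(\cL\phi+c\phi)\,dx=\int_{\R^n}g\,\phi\,dx\qquad\mbox{for all }\phi\in W^{2,1}(\R^n).
\]
Given $\zeta\in C_c^\infty(\R^n)$, we take $\phi:=\cK_c*\zeta$. The Fourier transform of $\cK_c$ is $1/(c+\Psi)$, so $\cL\phi+c\phi=\zeta$. As $\cK_c$ is even, we obtain $\int w\zeta=\int(\cK_c*g)\,\zeta$, which is the claim. The argument for $\cL^0$ is identical.

For~(c), we use that $e^{\alpha|x|}\le\sum_{i=1}^n\big(e^{\alpha\sqrt n\,x_i}+e^{-\alpha\sqrt n\,x_i}\big)$. By~\eqref{expmom}, there is $c_\alpha$ such that $\int e^{\alpha|x|}\,\cH^0_t(dx)\le2n\,e^{c_\alpha t}$ for all $t>0$. It suffices to take $c>c_\alpha$.

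For~(d), we use~\eqref{poisson}, the inequality $|x+y|^\gamma\le|x|^\gamma+|y|^\gamma$ and the bound on the second moment of $\cH_t^0$. They give
\[
\int_{\R^n}|x|^\gamma\,\cH_t(dx)\le Ct^{\gamma/2}+t\int_{\R^n}|z|^\gamma\,\nu_1(dz),
\]
and the right-hand side is integrable against $e^{-ct}\,dt$.

Finally, to prove~(e), we choose $\rho\ge1$ so that $k$ is not zero almost everywhere. Since $k$ is even, bounded and compactly supported, $k*k$ is continuous and $(k*k)(0)=\|k\|_{L^2}^2>0$. Thus $k*k>0$ in some ball $B_\delta$. By induction, $k^{*(2m)}$ is continuous and positive in $B_{m\delta}$ for every $m\ge1$. We conclude by taking $j:=2m$ with $m\delta>r$.\qed

\end{document}
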